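# A short proof of the classification of taut irreducible representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodski and Thorbergsson proved that, apart from three families, a taut irreducible representation of a compact connected Lie group has the orbits of the isotropy representation of a symmetric space. We replace their elimination of candidates by three uniform arguments. We assume no classification of polar representations or of representations of cohomogeneity two or more. Dadok's theorem and the classification of variationally complete representations follow.

## 1. Introduction

An orthogonal representation is *taut* if, over some field, every Morse distance function on every orbit is perfect. An *s-representation* is the isotropy representation of a Riemannian symmetric space. Two representations are *orbit equivalent* if an isometry matches their orbits. We identify a group with its image.

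We prove the two main theorems of [GT].

**Theorem A.** *An irreducible orthogonal representation of a compact connected Lie group is taut if and only if it is orbit equivalent to an s-representation or is one of the following, where $n\ge2$:*

- (E1) $SO(2)\times Spin(9)$ on $\mathbb R^2\otimes_{\mathbb R}\mathbb R^{16}$;
- (E2) $U(2)\times Sp(n)$ on $\mathbb C^2\otimes_{\mathbb C}\mathbb C^{2n}$;
- (E3) $SU(2)\times Sp(n)$ on $S^3\mathbb C^2\otimes_{\mathbb H}\mathbb C^{2n}$.

**Theorem B.** *A variationally complete or polar representation of a compact connected Lie group is orbit equivalent to an s-representation.*

**Previous proofs.** The proof of Theorem A in [GT] bounds Dadok's invariant of the highest weight and runs through a 45-entry table for simple groups. It then eliminates 24 further families individually. I know of no other proof of the "only if" direction. Wiesendorf [W] gave a conceptual proof that (E1)–(E3) are taut.

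Di Scala and Olmos [DO] reduced Theorem B to the polar case, which is Dadok's theorem [D]. Kollross [K] gave another proof of that theorem by classification. Eschenburg and Heintze [EH] gave a geometric proof for irreducible representations of cohomogeneity at least three.

**What is new.** The theorems are known, and the contribution is the proof. Call a subspace $A$ a *flat* if $\mathfrak gA\perp A$, and a *3-flat* if also $\dim A=3$. Representations with an invariant complex structure or a very small highest weight are handled by an elementary list (§4). All others are handled by three arguments.

1. If there is no 3-flat, a parity argument determines the highest weight (§5).
2. If there is a 3-flat, the representation is polar (§6). The key is that all isotropy groups become connected after reduction to trivial principal isotropy.
3. In the polar case a cubic form on the highest weight orbit vanishes, and this produces the symmetric space directly (§7).

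We use textbook facts about compact group actions, root systems and symmetric spaces. The other quoted results are stated where they are needed. No lemma of [GT] is assumed, but the use of osculating spaces, slices and reduction in this problem goes back to that paper.

## 2. Morse–Bott representations

Throughout, $G\subset SO(V)$ is compact and connected. Put $N_p=(\mathfrak gp)^\perp$ and $h_q=\langle\cdot,q\rangle$. Points on principal orbits are called *regular*.

We say that $p$ and $q$ *commute* if $q\in N_p$. This relation is symmetric, and it means that $p$ is critical for $h_q$ on $Gp$. A flat is a subspace of commuting vectors. The representation is *polar* if $N_p$ is a flat for regular $p$; these flats are its *sections*. All s-representations are polar.

If compact groups $G\subset\hat G$ have the same orbits through a dense set, then all their orbits agree, because invariant polynomials separate orbits.

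Call the representation *Morse–Bott* if every $h_q$ is a Morse–Bott function on every orbit. Equivalently, every function $g\mapsto\langle gp,q\rangle$ is Morse–Bott on $G$. Ozawa's theorem ([O]; see [TT] for arbitrary fields) says that every function $L_q=|\cdot-q|^2$ on a compact taut submanifold is Morse–Bott. On an orbit, $L_q=\mathrm{const}-2h_q$. So taut representations are Morse–Bott, and this is our only use of tautness.

**Lemma 1.** *Let $(G,V)$ be Morse–Bott.*

(a) *If $V$ has no nonzero fixed vector, the vectors $Xp$ and $XYp$, for $X,Y\in\mathfrak g$, span the linear hull of $Gp$.*

(b) *If $G$ is a torus, its distinct nonzero weights, taken up to sign, are linearly independent.*

(c) *If a compact group $L\subset O(V)$ normalizes $G$, then the representation of $Z_G(L)^0$ on $V^L$ is Morse–Bott.*

(d) *The orbits of $G_p$ in $N_p$ are connected. So if the principal isotropy group is trivial, all isotropy groups are connected.*

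(e) *Every flat is fixed pointwise by some principal isotropy group, and its dimension is at most the cohomogeneity.*

*Proof.* (a) This is Kuiper's observation [Ku]. If $q$ is orthogonal to these vectors, then $p$ is a critical point of $h_q|_{Gp}$ with zero Hessian. So $h_q$ is constant on $Gp$. Its mean is zero, so $q\perp Gp$.

(b) Take one invariant plane for each such weight $\mu_j$, with complex structure $J$ and a nonzero vector $p_j$. Put $p=\sum p_j$. The orbit spans the sum of the planes, and $XYp\in\sum\mathbb Rp_j$. By (a), the vectors $Xp=\sum\mu_j(X)Jp_j$ fill $\sum\mathbb RJp_j$.

(c) For $p,q\in V^L$, the function $g\mapsto\langle gp,q\rangle$ is invariant under conjugation by $L$. On restriction to the fixed set $Z_G(L)$, its critical set and the kernel of its Hessian are replaced by their $L$-fixed parts. So it remains Morse–Bott.

(d) We first show that a Morse function $L_q$ on an orbit has only one local minimum, using the simplest of the cycles of [BS, T]. Let $x$ be a critical point of index one. The open segment from $x$ to $q$ contains a focal point $q'$ of multiplicity one. So the critical manifold of $L_{q'}$ through $x$ is a circle $C$, tangent to the negative eigenspace of the Hessian of $L_q$. For $y\in C\setminus\{x\}$,
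$$|y-q|<|y-q'|+|q'-q|=|x-q|.$$
Thus the two descending directions at $x$ are already joined below the level of $x$. Components of sublevel sets therefore never merge. Since the orbit is connected, there is only one local minimum.

For short $\xi\in N_p$, the minimum set of $L_p$ on $G(p+\xi)$ is $p+G_p\xi$. If it were disconnected, a Morse function $L_q$ with $q$ near $p$ would have two local minima.

(e) Choose $a$ in the flat $A$ with $\dim Ga$ maximal. Let $b\in A$ and $X\in\mathfrak g_a$. The rank of $Y\mapsto Y(a+tb)$ is maximal at $t=0$, so $Xb\in\mathfrak ga$. Also $Xb\in N_a$, since $b\in N_a$. Hence $Xb=0$, and $G_a$ fixes $A$ by (d). Finally, $G_a$ contains a principal isotropy group, and its action on $N_a$ has the same cohomogeneity as that of $G$ on $V$. ∎

**Lemma 2.** *Let $SO(n)$, $U(n)$ or $Sp(n)$ act on the left on $n\times2$ matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$. If $a$ has rank two, the vectors commuting with $a$ are the matrices $as$ with $s$ Hermitian. There is no 3-flat.*

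*Proof.* The vectors $a,b$ commute exactly when $ab^*=ba^*$. If $a$ has rank two, this gives $b=as$ with $s=b^*a(a^*a)^{-1}$, and then $s=s^*$. Two such vectors $as$ and $at$ commute exactly when $st=ts$. Commuting Hermitian $2\times2$ matrices span at most two dimensions.

If a flat contains an element of rank one, a right unitary multiplication makes it $(a_1,0)$. Every $(b_1,b_2)$ in the flat then has $b_1\in\mathbb Ra_1$, and those with $b_1=0$ are real multiples of one vector. ∎

## 3. The three exceptions

**Proposition 3.** *The representations (E1)–(E3) have cohomogeneity three, are not polar, and are taut.*

*Proof.* Let $\mathrm b(M)$ be the sum of the $\mathbb Z_2$-Betti numbers. An orbit $M$ is taut if a generic height function on it has at most $\mathrm b(M)$ critical points.

*(E2) and (E3).* Here $V$ is the space of quaternionic $n\times2$ matrices and $G=Sp(n)\times L$, with $L\subset Sp(2)$ acting on the right. The map $a\mapsto a^*a$ identifies $V/Sp(n)$ with the semidefinite cone in the space $\mathbb R\oplus\mathbb R^5$ of Hermitian matrices. The group $L$ acts on $\mathbb R^5$ by an s-representation of rank two, namely that of $SO(2)\times SO(3)$ or $SO(3)$. So $G$ has cohomogeneity three, and by Lemma 2 it is not polar.

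A nonzero orbit $M$ is the preimage of an $L$-orbit $B$, and $B$ is taut because s-representations are $\mathbb Z_2$-taut [BS]. If the matrices in $B$ have rank two, polar decomposition gives $M\cong B\times Sp(n)/Sp(n-2)$, so $\mathrm b(M)=4\,\mathrm b(B)$. If they have rank one, $M$ is an $S^{4n-1}$-bundle over $B$. Since $\dim B\le3$, we then have $\mathrm b(M)=2\,\mathrm b(B)$.

Take $q$ generic and put $k=q^*q$. By Lemma 2, the critical points of $h_q$ on the fibre over $c\in B$ are the $qs$ with $s$ Hermitian and $sks=c$. They correspond to the Hermitian square roots $t=k^{1/2}sk^{1/2}$ of $k^{1/2}ck^{1/2}$. The latter matrix is never scalar, since generically no multiple of $k^{-1}$ lies in $B$. So these points form a covering of $B$ with four or two sheets, respectively. On it,
$$h_q^2=(\operatorname{tr}t)^2=\langle c,k\rangle\pm2\sqrt{\det c\,\det k},$$
where $\det$ is the product of the two eigenvalues. Since $\det c$ is constant on $B$, every critical point of $h_q|_M$ lies over one of the $\mathrm b(B)$ critical points of $\langle\cdot,k\rangle$. Thus $M$ is taut.

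*(E1).* Write $\mathbb R^{16}=\mathbb O^2$. The stabilizer $Spin(7)$ of $(1,0)$ is transitive on $S^6\times S^7\subset\operatorname{Im}\mathbb O\oplus\mathbb O$. At $p=e_1\otimes(1,0)$ we have $N_p=\mathbb Rp\oplus e_2\otimes(\operatorname{Im}\mathbb O\oplus\mathbb O)$, so the cohomogeneity is three. A section through $p$ would contain a two-dimensional flat in $e_2\otimes\mathbb R^{16}$. This is impossible because $Spin(9)$ is transitive on $S^{15}$.

For tautness we use an involution, as in [GT]. Let $\iota\in G_2\subset Spin(9)$ be the involution of $\mathbb O$ with fixed algebra $\mathbb H$. By the description of $N_p$, the space $V^\iota=\mathbb R^2\otimes\mathbb H^2$ meets all orbits. The group $Z_G(\iota)^0$ acts on it as $SO(2)\times Sp(1)Sp(2)$, which is (E2) with $n=2$. The components of $M^\iota$ are orbits of this group, so they are taut.

For generic $q\in V^\iota$, the critical points of $h_q|_M$ lie in $N_q\subset V^\iota$. Their number is therefore at most $\mathrm b(M^\iota)$. Floyd's inequality for involutions [B, Ch. III] gives $\mathrm b(M^\iota)\le\mathrm b(M)$. ∎

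## 4. Small highest weights

Let $w_0$ denote the longest element of the Weyl group.

**Lemma 4.** *Let $U$ be a faithful irreducible complex module of a nontrivial compact connected semisimple group, with highest weight $\lambda$. Put $\delta=\lambda-w_0\lambda$. If $\delta$ is a root, then $U$ is the standard module of $SU(n)$ or $Sp(n)$. If $\delta$ is a root or a sum of two roots, then $U$ is, up to automorphisms, one of the following.*

(a) *The standard module of $Sp(n)$.*

(b) *The complexification of one of these real modules: $(SO(n),\mathbb R^n)$, $(G_2,\mathbb R^7)$, $(Spin(7),\mathbb R^8)$, $(Spin(9),\mathbb R^{16})$, an adjoint module, $(F_4,\mathbb R^{26})$, $Sp(n)$ on traceless Hermitian matrices, or $Sp(m)\times Sp(n)$ on $\mathbb H^m\otimes_{\mathbb H}\mathbb H^n$.*

(c) *A non-self-dual module among: $SU(n)$ on $\mathbb C^n$, $S^2\mathbb C^n$ or $\Lambda^2\mathbb C^n$; $(Spin(10),\mathbb C^{16})$; $(E_6,\mathbb C^{27})$; $SU(m)\times SU(n)$ on $\mathbb C^m\otimes\mathbb C^n$.*

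(d) *$SU(m)\times Sp(n)$ on $\mathbb C^m\otimes\mathbb C^{2n}$, with $m\ge3$ and $n\ge2$.*

*Proof.* Suppose first that the group is simple, with highest root $\theta$. Then $\langle\delta,\theta^\vee\rangle=2\langle\lambda,\theta^\vee\rangle\ge2$, whereas $\langle\alpha,\theta^\vee\rangle\le1$ for every root $\alpha\ne\theta$.

If $\delta$ is a root, it is therefore $\theta$, and $\theta$ is not a fundamental weight. So the type is $A$ or $C$, and $U$ is standard. Now let $\delta=\alpha+\beta$.

- If $\langle\lambda,\theta^\vee\rangle=2$, then $\delta=2\theta$. So $\lambda=\theta$, or the type is $A$ and $U=S^2\mathbb C^n$.
- If $\langle\lambda,\theta^\vee\rangle=1$ and $U$ is not self-dual, then $\lambda$ is minuscule of type $A$, $D_{2k+1}$ or $E_6$. For $\Lambda^k\mathbb C^n$ with $2k<n$, and for the half-spin modules of $D_{2k+1}$, the weight $\delta$ has $2k$ nonzero coordinates. So $k\le2$.
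- If $U$ is self-dual, then $\alpha+\beta=2\lambda$, so both Cartan integers of $\alpha,\beta$ are even. Hence $\alpha=\beta$ or $\alpha\perp\beta$. Thus $\lambda$ is a dominant root, or $|\lambda|^2\le|\theta|^2/2$. The lengths of the fundamental weights leave only modules in (a) and (b).

In general, $\delta$ has a nonzero component in each simple factor. So a nonsimple group has two factors, and each component of $\delta$ is a root. ∎

The first four real modules in (b) are transitive on spheres. The others are the s-representations of the compact simple groups, $E_6/F_4$, $SU(2n)/Sp(n)$ and the quaternionic Grassmannians. With the scalars $U(1)$ adjoined, the modules in (c) are s-representations of Hermitian symmetric spaces.

**Proposition 5.** *An irreducible Morse–Bott representation with an invariant complex structure is orbit equivalent to an s-representation, or is (E1) or (E2).*

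*Proof.* We have $G=G'$ or $G=U(1)G'$ with $G'$ semisimple, and we may assume $G'\ne1$. Apply Lemma 1(a) to a highest weight vector. The lowest weight is reached in at most two steps, so Lemma 4 applies. In case (a), $G$ is transitive on the sphere.

*Case (b).* Here $V=V'\oplus iV'$ with $V'$ a real $G'$-module, and irreducibility forces $G=U(1)G'$. For $0\ne x\in V'$, the imaginary parts of $Xx$ and $XYx$ lie in $\mathbb Rx+\mathfrak g'x$. By Lemma 1(a), $G'$ is transitive on the sphere of $V'$.

The groups $SO(n)$, $G_2$ and $Spin(7)$ are transitive on orthonormal pairs, so they give the orbits of $SO(2)\times SO(V')$, an s-representation. The remaining transitive groups in (b) are $Spin(9)$ and $Sp(1)Sp(n)$, which give (E1) and (E2).

*Case (c).* We may assume $G=G'$. By Harish-Chandra's theorem [H, Ch. VIII, §7], a section for $U(1)G$ is the real span of unit weight vectors $v_j$ whose weights $\gamma_j$ are strongly orthogonal roots of the isometry algebra of the Hermitian symmetric space.

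If the $\gamma_j$ are independent on the maximal torus of $G$, every unit scalar acts on this section as an element of that torus. Then $G$ and $U(1)G$ have the same orbits.

Otherwise some nonzero $\sum c_j\gamma_j$ vanishes on that torus. It is dual to a central element, so its inner product $c_j|\gamma_j|^2$ with $\gamma_j$ does not depend on $j$. We may thus take all $c_j>0$. Then $p=\sum\sqrt{c_j}\,v_j$ satisfies $\langle Xp,ip\rangle=0$ for all $X\in\mathfrak g$. It follows that
$$\langle XYp,ip\rangle=\tfrac12\langle[X,Y]p,ip\rangle=0,$$
contrary to Lemma 1(a).

*Case (d).* Apply Lemma 1(c) to complex conjugation. It shows that $SO(m)\times U(n)$ on $\mathbb R^m\otimes\mathbb R^{2n}=\mathbb C^m\otimes\mathbb C^n$ is Morse–Bott. This representation is irreducible and complex but does not appear in Lemma 4, contrary to the first paragraph. ∎

Now suppose that $V$ is nontrivial and $V^{\mathbb C}$ is irreducible, with highest weight $\lambda$. Then $G$ is semisimple and $w_0\lambda=-\lambda$. Call $V$ *large* if $2\lambda$ is neither a root nor a sum of two roots. If $V$ is not large, it appears in Lemma 4(b) and is orbit equivalent to an s-representation.

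**Lemma 6.** *A large representation has a disconnected isotropy group.*

*Proof.* Let $v$ be a highest weight vector and $p=v+\bar v$. The spaces $\mathfrak g^{\mathbb C}v$ and $\mathfrak g^{\mathbb C}\bar v$ have no weight in common, so $G_p^0$ fixes $v$. But a representative of $w_0$, adjusted by an element of the maximal torus, exchanges $v$ and $\bar v$. ∎

## 5. Large representations without a 3-flat

**Proposition 7.** *A large Morse–Bott representation without a 3-flat is (E3), or the s-representation of $SU(3)/SO(3)$ or $G_2/SO(4)$.*

*Proof.* Suppose that a set of weights, distinct up to sign, has no root among its pairwise sums and differences. Choose a nonzero real vector in $V^{\mathbb C}_\mu+V^{\mathbb C}_{-\mu}$ for each weight $\mu$ in the set. These vectors span a flat, so the set has at most two elements. We use this twice.

*First step.* Following Dadok, write $w_0=s_{\beta_1}\cdots s_{\beta_r}$, where the $\beta_j$ are strongly orthogonal positive roots that include the highest root of each simple factor (Kostant's cascade [Ko]). Then
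$$2\lambda=\sum n_j\beta_j,\qquad n_j=\langle\lambda,\beta_j^\vee\rangle\ge0.$$
Under the corresponding commuting copies of $\mathfrak{sl}_2$, a highest weight vector $v$ generates $\bigotimes S^{n_j}\mathbb C^2$. This module contains $\bar v$, so it carries a nonzero invariant symmetric form. Hence $\sum n_j$ is even, and it is at least $4$ since $V$ is large.

The only roots in $\sum\mathbb Z\beta_j$ are the $\pm\beta_j$. Indeed, any other root $\alpha=\sum c_j\beta_j$ has $\langle\alpha,\beta_j^\vee\rangle=2c_j$. So $c_j\ne0$ forces $c_j=\pm1$ and $|\alpha|^2=2|\beta_j|^2$. Then $\alpha=\pm\beta_i\pm\beta_j$, contrary to strong orthogonality.

Consider the weights $\lambda-\sum m_j\beta_j$ with $0\le m_j\le n_j$ and $\sum m_j$ even. Their sums and differences have even coefficient sum, so they are not roots. Up to sign there are at least $\frac14\prod(n_j+1)$ of these weights. Hence $\prod(n_j+1)\le8$, and the nonzero $n_j$ are $(4)$, $(6)$ or $(3,1)$. That is,
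$$\lambda=2\beta,\qquad\lambda=3\beta,\qquad\text{or}\qquad\lambda=\tfrac12(3\beta+\gamma).$$

The root $\beta$ is the highest root of its factor. Otherwise $\gamma$ would be, and $\langle\lambda,\gamma\rangle\ge\langle\lambda,\beta\rangle$ would give $|\gamma|^2\ge3|\beta|^2$. The type would be $G_2$ and $\lambda$ would be a root, contrary to largeness.

*Second step.* We show that the factor containing $\beta$ has rank one. Let $Q$ be the root lattice and $2\rho^\vee$ the sum of the positive coroots. Since the module is orthogonal, $2\rho^\vee$ takes even values on the Weyl-invariant set $Q\cup(\lambda+Q)$. It takes the value $1$ on half a simple root. So neither $2Q$ nor $2\lambda+2Q$ contains a root. Hence $\lambda+2Q$ contains at most two weights up to sign.

If the rank exceeds one, write $\beta=\alpha+\alpha'$ with roots $\alpha,\alpha'$ such that $\langle\lambda,\alpha\rangle\ge\frac12\langle\lambda,\beta\rangle$. Since $|\alpha|\le|\beta|$, we get $\langle\lambda,\alpha^\vee\rangle\ge2$. So $\lambda$, $\lambda-2\beta$ and $\lambda-2\alpha$ are weights. They are distinct up to sign unless $\lambda=\alpha+\beta$.

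In that case $\alpha=\frac12(\beta+\gamma)$, so $\langle\beta,\alpha^\vee\rangle\ge2$ and $\langle\lambda,\alpha^\vee\rangle\ge4$. Then $\beta+\alpha$, $\beta-\alpha$ and $\beta-3\alpha$ are weights in $\lambda+2Q$, distinct up to sign. Either way we have a contradiction.

*Conclusion.* If $\lambda=2\beta$, we get $(SO(3),\mathbb R^5)$. If $\lambda=3\beta$, Lemma 1(a) fails at a vector of weight zero. In the last case, Lemma 4 shows that $\gamma/2$ is the highest weight of the standard module of a second factor $Sp(n)$. This gives $G_2/SO(4)$ for $n=1$ and (E3) for $n\ge2$. ∎

## 6. A 3-flat forces polarity

We use two classical results.

*Principal isotropy reduction* ([LR]; see also [GL, §2]). Let $H$ be a principal isotropy group, and put $W=V^H$ and $\bar G=N_G(H)/H$. Inclusion induces an isometry $W/\bar G\to V/G$ under which principal orbits correspond. The principal isotropy group of $\bar G$ is trivial. At a regular point of $W$, the two actions have the same normal space.

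*Transitive groups on spheres* (Montgomery–Samelson and Borel; see [Be, 7.13]). The connected compact linear groups transitive on a sphere are $SO(n)$, $SU(n)$, $U(n)$, $Sp(n)$, $Sp(n)U(1)$ and $Sp(n)Sp(1)$ in their standard representations, and $G_2$, $Spin(7)$, $Spin(9)$ in dimensions $7$, $8$, $16$.

**Proposition 8.** *An irreducible Morse–Bott representation with a 3-flat is polar.*

*Proof.* Suppose it is not polar. Put $K=\bar G^0$, which is the image of $Z_G(H)^0$. For $a,b\in W$, the functional $X\mapsto\langle Xa,b\rangle$ on $\mathfrak g$ is $H$-invariant. So $a$ and $b$ commute for $G$ exactly when they commute for $K$.

Thus $(K,W)$ is not polar. By Lemma 1(c)–(e), it is Morse–Bott, it has a 3-flat, and all its isotropy groups are connected.

For nonzero $p,q\in W$, the maximum of $h_q$ on $Gp$ is positive by irreducibility. By the isometry of quotients it equals the maximum on $\bar Gp$. So $\bar G$ is irreducible on $W$. As $K\neq1$, it follows that $K$ fixes no nonzero vector.

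**Step 1: $K$ is reducible on $W$.** Suppose it is irreducible. By Lemma 6 it is not large. By §4 it is then (E1) or (E2). In both cases $\dim W-\dim K\le2$. Since the principal isotropy group is trivial, the cohomogeneity is at most two, contrary to Lemma 1(e).

**Step 2: reflections.** Call an involution $\sigma\in\bar G$ a *reflection* if $\sigma x\in Kx$ for all $x$ in some piece of hypersurface of $W$. Then $K$ and the reflections generate $\bar G$. This fact, and the idea of applying it to a reducible $K$, are due to Gorodski and Lytchak [GL]. We include a proof.

For $x\in V$, let $N'_x$ be the orthogonal complement of the $G_x$-fixed vectors in $N_x$. Its dimension is the codimension of the stratum of $x$. Let $V^\circ$ be the open set where $N'_x=0$ or $G_x$ is transitive on the sphere of $N'_x$. By Lemma 1(d), all other strata have codimension at least three. So $V^\circ$ is simply connected, and so is $V^\circ/G$ because $G$ is connected [B, II.6.3].

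Now $V^\circ/G$ is a manifold with boundary, with interior $V_{\rm reg}/G=W_{\rm reg}/\bar G$. This interior is therefore simply connected. Hence $\bar G/K$ permutes the components of $W_{\rm reg}$ simply transitively.

Any two components are joined by a path that leaves $W_{\rm reg}$ only to cross strata of codimension one in $W$. At a crossing, the isotropy group acts faithfully on the slice and fixes a hyperplane. So it is generated by a reflection that exchanges the two sides. This proves the claim.

**Step 3: decomposing $W$.** There is a $K$-invariant quadratic form that is not $\bar G$-invariant. So some reflection $\sigma$ acts nontrivially on the $K$-invariant quadratic forms. For any such $\sigma$, choose such a form $f\ne0$ with $f\circ\sigma=-f$.

Let $W_0$, $W_1$, $W_2$ be the sums of the zero, positive and negative eigenspaces of $f$. Then $\sigma$ exchanges $W_1$ and $W_2$. Both have dimension at least two, so $f$ is an irreducible polynomial.

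The set $\{x:\sigma x\in Kx\}$ is algebraic, because invariants separate orbits. It lies in $\{f=0\}$ and contains a piece of hypersurface, so it equals $\{f=0\}$. Taking $x_j\in W_j$ with $f(x_1)=1=-f(x_2)$, we obtain
$$\sigma x_0+\sigma x_2\in K(x_0+x_1).$$
So $\sigma$ preserves every $K$-orbit in $W_0$. Letting $x_1$ vary shows that $K_{x_0}$ is transitive on the sphere of $W_1$, for every $x_0\in W_0$. The same holds for $W_2$. In particular, $W_1$ and $W_2$ are irreducible, and neither occurs in $W_0$.

Suppose $W_0\neq0$. Then there are several $K$-isotypic components, and $\bar G$ permutes them transitively. By the above, every reflection either preserves them all or transposes two irreducible ones. A transitive group generated by transpositions is the full symmetric group.

Whether or not $W_0=0$, we conclude that $W=W_1\oplus\dots\oplus W_l$, with $l\ge2$ summands of equal dimension $d\ge2$, such that:

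- every permutation of the summands is induced by an element of $\bar G$;
- $K$ is transitive on each unit sphere $S_i\subset W_i$;
- if $l\ge3$, then $K$ is transitive on each $S_i\times S_j$ with $i\ne j$.

Moreover,
$$\dim K<l(d-1).\tag{1}$$
Otherwise the principal orbits would be products of spheres, and $K$ would be polar.

**Step 4: the contradiction.** We show that $W$ is twice the standard module of a subgroup $SO(n)$, $SU(n)$ or $Sp(n)$ of $K$. Lemma 2 then excludes a 3-flat, since $SU(2)=Sp(1)$ and since $SU(n)$ and $U(n)$ have the same orbits on pairs for $n\ge3$.

If $d=2$, then $K$ is a torus. By (1) and Lemma 1(b), two summands are equivalent. So $K$ is not transitive on the product of their circles. Thus $l=2$ and $K=SO(2)$.

Let $d\ge3$. By the list above, $K$ has a simple normal subgroup $P$ transitive on $S_1$, so $\dim P\ge d-1$. If $P$ acted trivially on some summand, permuting the summands would produce at least $l$ distinct conjugates of $P$, contrary to (1). So $P$ acts nontrivially on every summand. By the list, it is transitive on every $S_i$. If $d=4$, this applies to every simple factor of $K$, and we replace $P$ by $[K,K]$, which acts on each summand as $SU(2)$ or $SO(4)$.

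Two summands $W_i,W_j$ are equivalent as $P$-modules. Indeed, $P$ and $d$ determine the module except in type $D_4$. There are then three possibilities, but (1) gives $28<7l$.

The group $K$ is not transitive on $S_i\times S_j$. If $P=SU(2)$ and $d=4$, it acts there through a group of dimension at most five. In all other cases $\dim P>d-1$, so the normal subgroup $P$ has orbits of different dimensions there.

Hence $l=2$. Now (1) excludes $G_2$, $Spin(7)$ and $Spin(9)$, and $P$ is the required subgroup. ∎

## 7. Constructing the symmetric space

We need the basic structure of a polar representation with section $\Sigma$ [PT, Chs. 5–6], which does not depend on any classification.

There are pairwise nonproportional vectors $\gamma\in\Sigma$ and an orthogonal decomposition $\Sigma^\perp=\bigoplus E_\gamma$ such that
$$\mathfrak ga=\bigoplus_{\langle\gamma,a\rangle\ne0}E_\gamma\qquad(a\in\Sigma).$$
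The hyperplanes $\gamma^\perp$ are the mirrors of a finite reflection group. It is irreducible on $\Sigma$ exactly when $V$ is irreducible, and for an s-representation it is a Weyl group. The slice representation at $a$ is polar. Its sections are the sections through $a$, and its mirrors in $\Sigma$ are the mirrors through $a$.

It follows that $Xa=\sum\langle\gamma,a\rangle X_\gamma$ for $a\in\Sigma$, with $X_\gamma\in E_\gamma$ independent of $a$. Every family $(X_\gamma)$ arises from some $X\in\mathfrak g$. For $\xi\in\Sigma$, the Hessian of $h_\xi|_{Ga}$ at $a$ therefore acts on $E_\gamma$ as the scalar
$$-\langle\gamma,\xi\rangle/\langle\gamma,a\rangle.\tag{2}$$
Its kernel is the tangent space of $G_\xi a$, which consists of critical points. So *polar representations are Morse–Bott*.

**Proposition 9.** *A large polar representation of cohomogeneity at least three is orbit equivalent to an s-representation.*

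Steps 2–4 are modelled on Ferus's theory of parallel second fundamental forms [F]. The bracket in Step 5 is Cartan's, and is also used in [EH].

*Proof.* **Step 1: a plane $\Pi\subset\Sigma$ contains at most four of the $\gamma$.** The graph of a finite irreducible reflection group of rank at least three has labels at most $5$. So $\Pi$ contains at most five.

Suppose it contains five. At a generic point of $\Sigma\cap\Pi^\perp$, the nontrivial part of the slice representation is irreducible and polar, with cohomogeneity two and five mirrors. It has no 3-flat. By §§3–5 it is orbit equivalent to an s-representation. But no Weyl group of rank two has five mirrors.

**Step 2: a grading and a cubic form.** Extend the inner product bilinearly to $(\,,)$ on $V^{\mathbb C}$. Let $v$ be a highest weight vector with $(v,\bar v)=1$. Largeness gives
$$(v,v)=(Xv,v)=(XYv,v)=0.$$
Hence $(XYY'v,v)$ is symmetric in $X,Y,Y'\in\mathfrak g^{\mathbb C}$. Reversing their order changes its sign, so it vanishes too.

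Put $U_2=\mathbb Cv$, and let $U_1$ be its Hermitian complement in $\mathfrak g^{\mathbb C}v$. Put $U_{-j}=\bar U_j$, and let $U_0$ be the Hermitian complement of these four mutually orthogonal spaces. The identities above show that every $X\in\mathfrak g^{\mathbb C}$ splits as
$$X=X^-+X^0+X^+,$$
with skew parts of degrees $-1,0,1$ for this grading.

Let $\mathfrak n=\{X^-:X\in\mathfrak g^{\mathbb C}\}$. Comparing degrees in $[X,Y]$ gives
$$[X^-,Y^-]=0,\qquad[X^0,Y^-]-[Y^0,X^-]\in\mathfrak n.\tag{3}$$

A skew operator of degree $-1$ is determined by its restriction to $U_2\oplus U_1$. If $X^-v=0$, then $X$ preserves $\mathbb Cv$ and $\mathfrak g^{\mathbb C}v$, so $X^-=0$. Thus $X^-\mapsto x=X^-v$ identifies $\mathfrak n$ with $U_1$. By (3), $q(x,y)=X^-y$ defines a symmetric bilinear map $U_1\times U_1\to U_0$.

Let $C(X,Y)$ be the unique element of $[X^0,Y^-]+\mathfrak n$ that kills $v$. By (3) it is symmetric in $X,Y$, so it depends only on $x=X^-v$ and $y=Y^-v$. If $X^0v=cv$, its value on $z\in U_1$ is
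$$C(x,y,z)=X^0q(y,z)-q(X^0y,z)-q(y,X^0z)+c\,q(y,z).\tag{4}$$
Thus $C$ is a totally symmetric complex trilinear map into $U_0$.

**Step 3: $C=0$.** At $p=v+\bar v$ we have
$$\mathfrak gp=\mathbb R\,i(v-\bar v)\oplus\{x+\bar x:x\in U_1\},\qquad N_p=\mathbb Rp\oplus\nu,$$
where $\nu=U_0\cap V$. Take a section $\Sigma=\mathbb Rp\oplus\Sigma'$ with $\Sigma'\subset\nu$. Give $U_1$ the real inner product $\langle x,y\rangle=\operatorname{Re}(x,\bar y)$.

For $\xi\in\Sigma'$, the Hessian of $h_\xi$ kills $i(v-\bar v)$ and is represented on $U_1$ by $\operatorname{Re}(q(x,y),\xi)$. By (2), $U_1$ is a sum of joint real eigenspaces $F_\kappa$ of these forms. Each $\kappa$ is the restriction to $\Sigma'$ of some $-\langle\gamma,\cdot\rangle/\langle\gamma,p\rangle$. Since $q$ is complex bilinear, $iF_\kappa=F_{-\kappa}$.

Let $x\in F_{\kappa_1}$, $y\in F_{\kappa_2}$, $z\in F_{\kappa_3}$, and define $\varphi(\xi)=\operatorname{Re}(C(x,y,z),\xi)$ on $\Sigma'$. Choose $X\in\mathfrak g$ with $Xp=x+\bar x$ and with $X_\gamma=0$ whenever $\gamma\perp p$. Then $c=0$. Also $X\Sigma'\subset\mathfrak gp$, so $X^0\Sigma'=0$. Now (4) becomes
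$$\varphi=\langle X^0y,z\rangle\,(\kappa_2-\kappa_3).$$

Suppose $\varphi\ne0$. By symmetry, all three differences $\kappa_j-\kappa_k$ are nonzero multiples of $\varphi$. Multiplying two of $x,y,z$ by $i$ changes only the sign of $\varphi$. So all three sums $\kappa_j+\kappa_k$ are also nonzero multiples of $\varphi$.

Hence the $\pm\kappa_j$ give at least five distinct joint eigenvalues on the line $\mathbb R\varphi$. The corresponding $\gamma$ lie in the plane spanned by $p$ and the vector dual to $\varphi$, contrary to Step 1.

Thus $\varphi=0$. The spaces $\Sigma'$ cover $\nu$ and $C$ is complex trilinear, so $C=0$.

**Step 4: enlarging the group.** Let $h$ act on $U_j$ as multiplication by $j$, so that $ih\in\mathfrak{so}(V)$. Let $\mathfrak l$ be the real Lie algebra generated by $ih$ and the $X^0$ with $X\in\mathfrak g$. Put
$$\mathfrak m=\{X^-+X^+:X\in\mathfrak g\}=\{Y+\bar Y:Y\in\mathfrak n\}.$$
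Step 3 gives $[\mathfrak l,\mathfrak m]\subset\mathfrak m$. Also
$$[X^-+X^+,Y^-+Y^+]=[X,Y]^0-[X^0,Y^0]\in\mathfrak l.$$
So $\hat{\mathfrak g}=\mathfrak l\oplus\mathfrak m$ is a subalgebra of $\mathfrak{so}(V)$ containing $\mathfrak g$ and $ih$. Its complexification has only the degrees $-1,0,1$. It is semisimple, because it is irreducible on $V^{\mathbb C}$. Let $\hat G\supset G$ be the corresponding compact connected group.

We claim that $\Sigma$ is a flat for $\hat G$. By degrees, $\hat{\mathfrak g}p\perp N_p$ and $\mathfrak m\nu\perp\nu$. Each generator of $\mathfrak l$ maps every $\Sigma'$ into its orthogonal complement. That is, it defines a vector field on $\nu$ tangent to the principal $G_p$-orbits. Brackets inherit this property, so $\mathfrak l\Sigma'\perp\Sigma'$, proving the claim.

Hence $\hat{\mathfrak g}a=\mathfrak ga$ for regular $a\in\Sigma$, and $G$ and $\hat G$ have the same orbits.

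**Step 5: the Jacobi identity.** Choose positive roots of $\hat{\mathfrak g}$ that make $h$ dominant. Then $v$ is a highest weight vector, say of weight $\hat\lambda$. In each simple factor at most one simple root is nonzero on $h$, since the highest root has degree at most one. The other simple roots are orthogonal to $\hat\lambda$, because elements of degree zero preserve $\mathbb Cv$.

So on each factor, $h$ and $\hat\lambda$ correspond to positive multiples of the same fundamental weight. Rescaling the Killing form on the factors gives a nondegenerate invariant form $B$ with $B(h,X)=(Xv,\bar v)$.

Define an equivariant skew bracket $V\times V\to\hat{\mathfrak g}$ by $B([x,y],X)=(Xx,y)$. After complexification, $[v,\bar v]=h$. To make $\hat{\mathfrak g}\oplus V$ a Lie algebra we need
$$[x,y]z+[y,z]x+[z,x]y=0.$$
The tensor of a highest and a lowest weight vector generates $V^{\mathbb C}\otimes V^{\mathbb C}$. So it suffices to check that
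$$hz+[\bar v,z]v+[z,v]\bar v=0.$$

- For $z\in U_{\pm2}$, this follows from skew-symmetry.
- For $z\in U_0$, all three terms vanish by degree.
- For $z=Yv\in U_1$ with $Y\in\mathfrak n$, we have $[z,v]=0$ by degree. Since $Y\bar v=0$, equivariance gives $[\bar v,z]=[h,Y]=-Y$. The sum is $z-Yv=0$.
- The case $z\in U_{-1}$ follows by conjugation.

Thus $\hat{\mathfrak g}\oplus V$ is an orthogonal symmetric Lie algebra, with irreducible isotropy and $[V,V]\ne0$. Its s-representation is $(\hat G,V)$. ∎

## 8. Proofs of the theorems

*Proof of Theorem A.* The listed representations are taut by [BS] and Proposition 3.

Conversely, let $V$ be irreducible and Morse–Bott; this includes the taut case. We may assume that $V$ is nontrivial. If $V^{\mathbb C}$ is reducible, then $V$ has an invariant complex structure and Proposition 5 applies. If $V^{\mathbb C}$ is irreducible and $V$ is not large, then $V$ appears in Lemma 4(b). If $V$ is large and has no 3-flat, Proposition 7 applies. If $V$ is large and has a 3-flat, it is polar by Proposition 8 and has cohomogeneity at least three by Lemma 1(e), so Proposition 9 applies. ∎

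*Proof of Theorem B.* Consider Jacobi fields of variations through lines orthogonal to the orbits. Variational completeness means that any such field that is tangent to the orbits at two parameter values is induced by an element of $\mathfrak g$.

We recall the argument of [DO] that this implies polarity. Let $p$ be regular and let $\xi\in N_p$ be close to $p$, so that the shape operator of $Gp$ in the direction $\xi$ is invertible. For an eigenvector $x$ with eigenvalue $\kappa$, the Jacobi field $(1-t\kappa)x$ along $p+t\xi$ vanishes at $t=1/\kappa$. So it equals $X(p+t\xi)$ for some $X\in\mathfrak g$, and $x\in\mathfrak g\xi$. Thus $\mathfrak g\xi=\mathfrak gp$ for an open set of $\xi\in N_p$, and $N_p$ is a flat.

Now let $V=V_1\oplus V_2$ be polar, and let $p=p_1+p_2$ be regular. Both $p_j$ lie in the flat $N_p$, so $\mathfrak gp_j\subset\mathfrak gp$. Hence $\mathfrak gp=\mathfrak gp_1\oplus\mathfrak gp_2$. So both summands are polar, and $G$ has the same orbits as the product of its images in $SO(V_1)$ and $SO(V_2)$.

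This reduces the theorem to the irreducible case. An irreducible polar representation is Morse–Bott by §7, so the proof of Theorem A applies to it. By Proposition 3, it is none of (E1)–(E3). ∎

## References

[Be] A. Besse, *Einstein Manifolds*, Springer, 1987.

[BS] R. Bott and H. Samelson, Applications of the theory of Morse to symmetric spaces, *Amer. J. Math.* 80 (1958), 964–1029.

[B] G. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[D] J. Dadok, Polar coordinates induced by actions of compact Lie groups, *Trans. Amer. Math. Soc.* 288 (1985), 125–137.

[DO] A. Di Scala and C. Olmos, Variationally complete representations are polar, *Proc. Amer. Math. Soc.* 129 (2001), 3445–3446.

[EH] J.-H. Eschenburg and E. Heintze, Polar representations and symmetric spaces, *J. reine angew. Math.* 507 (1999), 93–106.

[F] D. Ferus, Symmetric submanifolds of Euclidean space, *Math. Ann.* 247 (1980), 81–93.

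[GL] C. Gorodski and A. Lytchak, On orbit spaces of representations of compact Lie groups, *J. reine angew. Math.* 691 (2014), 61–100.

[GT] C. Gorodski and G. Thorbergsson, Representations of compact Lie groups and the osculating spaces of their orbits, arXiv:math/0203196; and The classification of taut irreducible representations, *J. reine angew. Math.* 555 (2003), 187–235.

[H] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

[K] A. Kollross, Low cohomogeneity representations and orbit maximal actions, *Ann. Global Anal. Geom.* 23 (2003), 93–100.

[Ko] B. Kostant, The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group, *Moscow Math. J.* 12 (2012), 605–620.

[Ku] N. Kuiper, Sur les immersions à courbure totale minimale, *Séminaire de Topologie et Géométrie Différentielle C. Ehresmann*, vol. II, 1961.

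[LR] D. Luna and R. Richardson, A generalization of the Chevalley restriction theorem, *Duke Math. J.* 46 (1979), 487–496.

[O] T. Ozawa, On critical sets of distance functions to a taut submanifold, *Math. Ann.* 276 (1986), 91–96.

[PT] R. Palais and C.-L. Terng, *Critical Point Theory and Submanifold Geometry*, Lecture Notes in Math. 1353, Springer, 1988.

[TT] C.-L. Terng and G. Thorbergsson, Taut immersions into complete Riemannian manifolds, in *Tight and Taut Submanifolds*, MSRI Publ. 32, 1997.

[T] G. Thorbergsson, Dupin hypersurfaces, *Bull. London Math. Soc.* 15 (1983), 493–498.

[W] S. Wiesendorf, Taut submanifolds and foliations, *J. Differential Geom.* 96 (2014), 457–505.
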